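# Generalized integration operators with arbitrary coefficients between Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the norm and the essential norm of an iterated integral of an arbitrary holomorphic differential operator acting between Hardy spaces of the disc or the ball. The result holds for Hardy spaces built on a large class of function lattices, including $L^p(v)$ for all $0<p<\infty$ and $v\in A_\infty$. It contains the boundedness theorem of Chalmoukis and Nikolaidis and answers their compactness question. In the disc the source space may be $H^\infty$. We show that this endpoint fails in the ball of $\mathbb C^2$.

## 1. Introduction

### Known results

Let $Vh(z)=\int_0^z h$. For $g$ holomorphic in the disc and $0\ne a\in\mathbb C^n$, Chalmoukis [C] introduced
$$T_{g,a}f=V^n\Big(\sum_{j=0}^{n-1}a_jg^{(n-j)}f^{(j)}\Big).$$
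For $n=1$ this is the classical Volterra-type operator. Its boundedness between Hardy spaces was characterized in [AS, AC], and in the ball by Pau [P]. Chalmoukis treated $T_{g,a}:H^p\to H^q$ for $p\le q$.

The main theorem of Chalmoukis and Nikolaidis [CN] concerns $0<q<p<\infty$. With $1/r=1/q-1/p$, it states:

- If $a_0\ne0$, then $T_{g,a}:H^p\to H^q$ is bounded if and only if $g\in H^r$.
- If $a_0=0$, it is bounded if and only if $g\in BT^r$, meaning that the nontangential maximal function of $(1-|z|)|g'(z)|$ is in $L^r$.

The first statement was conjectured in [C], and a proof was also announced by Parks and Luecking [PL]. Compactness for $a_0=0$ is left open in [CN].

Single terms $V^n(g^{(n-j)}f^{(j)})$ are studied in [YL] and, on analytic tent spaces, in [YHL]. Sums with independent coefficients were characterized on Bergman spaces in [ALTY]. For real-variable paraproducts, which correspond to $n=1$, there are two-weight results for $1<p,q<\infty$ [HLS] and unweighted Hardy space results [S].

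### The operators

Let $\mathbb B$ be the unit ball of $\mathbb C^d$, with volume measure $\nu$. Let $\mathbb S$ be the sphere, with normalized measure $|\cdot|$, and let $\mathcal R=\sum z_j\partial_j$. Put $I=V$ if $d=1$, and $Ih(z)=\int_0^1h(tz)\,dt=(1+\mathcal R)^{-1}h(z)$ if $d\ge2$. We study
$$T=I^nL,\qquad L=\sum_{|\gamma|\le m}u_\gamma\partial^\gamma ,$$
where $n\ge1$, $m\ge0$ and the holomorphic functions $u_\gamma$ are arbitrary.

Let $\varphi_z$ be the standard involution of $\mathbb B$ exchanging $0$ and $z$, and let $\varphi_z^\gamma$ be the monomials in its components. Define
$$\beta(z)=(1-|z|)^n\max_{|\gamma|\le m}|L(\varphi_z^\gamma)(z)|.$$
In the disc, as we check in Section 5,
$$\beta(z)\approx\sum_{j=0}^m(1-|z|)^{n-j}|u_j(z)|.\tag{1}$$

Fix $\kappa>1$ and let $\Gamma(\zeta)=\{z:|1-\langle z,\zeta\rangle|<\kappa(1-|z|)\}$. Write
$$N\phi(\zeta)=\sup_{\Gamma(\zeta)}|\phi|,\qquad N_\infty\phi(\zeta)=\limsup_{\Gamma(\zeta)\ni z\to\zeta}|\phi(z)|.$$
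The essential norm $\|T\|_e$ is the distance from $T$ to the compact operators. Norm equivalences include the case where both sides are infinite. Their constants do not depend on the $u_\gamma$.

**Theorem 1.** Let $0<q<p<\infty$ and $1/r=1/q-1/p$. If $d=1$, allow also $p=\infty$. Then
$$\|T\|_{H^p\to H^q}\approx\|T1\|_{H^r}+\|N\beta\|_{L^r}.$$
If $T$ is bounded, then $\|T\|_e\approx\|N_\infty\beta\|_{L^r}$.

**Corollary 2.** The theorem of [CN] holds for $0<q<p\le\infty$. If $T_{g,a}$ is bounded, then, with constants depending on $a$,
$$\|T_{g,a}\|_e\approx\big\|N_\infty\big((1-|z|)g'\big)\big\|_{L^r}.$$
Thus for $a_0=0$ the operator is compact if and only if $g\in BT^r$ and $(1-|z|)g'(z)\to0$ nontangentially almost everywhere.

For example, let $a_0=0$. The symbol $\sum z^{2^j}$ gives a bounded noncompact operator. The symbol $\sum_{j\ge1} j^{-1/2}z^{2^j}\notin H^r$ gives a compact one. So the equivalence of boundedness, compactness and $g\in H^r$, asserted for single terms in the arXiv version of [YL], fails for terms containing a derivative of $f$.

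### The general theorem

Let $M$ be the uncentred maximal operator over the balls of $\mathbb S$ for the quasi-metric $|1-\langle\zeta,\xi\rangle|$. Put
$$M_tF=(M|F|^t)^{1/t},\qquad \langle F\rangle_{t,Q}=\Big(\frac1{|Q|}\int_Q|F|^t\Big)^{1/t}.$$
Let $X\neq\{0\}$ be a quasi-Banach function lattice on $\mathbb S$.

- $X$ is *regular* if $M_\eta$ is bounded on $X$ for some $\eta>0$. Then $L^\infty\subset X\subset L^\eta$. We let $H[X]$ be the space of $f\in H^\eta$ with boundary values in $X$, with the quasi-norm of $X$.
- $X$ is *admissible* if, for some $\varepsilon\in(0,1]$ and after an equivalent renorming, $\|F\|_E=\||F|^{1/\varepsilon}\|_X^\varepsilon$ is a Banach function norm with the Fatou property, and $M$ is bounded on the Köthe dual $E'$.

Admissible lattices are regular (Lemma 6). The space $L^\infty$ is regular. The space $L^p(v)$ is admissible for $0<p<\infty$ and $v\in A_\infty$: take $\varepsilon<p$ so small that $v\in A_{p/\varepsilon}$. The Lorentz spaces $L^{p,s}$ with $p<\infty$ are admissible, as are the spaces $L^{p(\cdot)}$ with a positive log-Hölder continuous exponent.

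Fix a dyadic system on $\mathbb S$ [HK]. It consists of nested partitions $\mathcal D_0=\{\mathbb S\},\mathcal D_1,\dots$. Each $Q\in\mathcal D_k$ lies between two balls with a common centre $\zeta_Q$ and radii comparable to $\ell(Q)=\delta^k$, so $|Q|\approx\ell(Q)^d$. For $d=1$ we use dyadic arcs and $\delta=1/2$. The notation $P\subseteq Q$ means that $P$ is $Q$ or a descendant of $Q$. The cells
$$W_Q=\{t\zeta:\ \zeta\in Q,\ \delta\ell(Q)<1-t\le\ell(Q)\}$$
partition $\mathbb B$. They have uniformly bounded Bergman diameter and volume $\approx\ell(Q)|Q|$.

Put $|h|_Q=\sup_{W_Q}|h|$ and
$$\mathcal A^j_Qh=\Big(\sum_{P\subseteq Q}\ell(P)^{2j}|h|_P^2\,1_P\Big)^{1/2}.$$
We omit $j$ when $j=n$, and omit $Q$ when $Q=\mathbb S$.

Fix $\eta\in(0,1]$ smaller than the exponents $\varepsilon$ of all admissible lattices in use, and such that $M_\eta$ is bounded on the source lattice $X$. Define
$$\alpha_Q=\langle\mathcal A_Qu_0\rangle_{\eta,Q},\qquad \beta_Q=|\beta|_Q,\qquad \omega_Q=\alpha_Q+\beta_Q .$$
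For a nonnegative sequence $c=(c_Q)$, put $c^*=\sup_Qc_Q1_Q$ and
$$[c]_k=\sup\big\{\|(c\lambda)^*\|_Y:\ \lambda\ge0\text{ is supported in }\mathcal D_{\ge k},\ \|\lambda^*\|_X\le1\big\}.$$
These numbers decrease in $k$. Let $[c]_\infty$ be their limit.

**Theorem 3 (main theorem).** Let $Y$ be admissible. Let $X$ be admissible or, if $d=1$, merely regular. Then
$$\|T\|_{H[X]\to H[Y]}\approx[\omega]_0.$$
If $T$ is bounded, then $\|T\|_e\approx[\omega]_\infty$.

**Corollary 4.** Let $X$ and $Y$ be as in Theorem 3.

(a) If $Y$ is the pointwise product $X\cdot Z$ with $Z$ admissible, then
$$\|T\|\approx\|T1\|_{H[Z]}+\|N\beta\|_Z.$$

(b) If $X=L^p(v_1)$ and $Y=L^q(v_2)$, with $0<p,q<\infty$ and $v_1,v_2\in A_\infty$, then
$$\|T\|\approx\begin{cases}\sup_Q\omega_Q\,v_2(Q)^{1/q}v_1(Q)^{-1/p},&p\le q,\\[3pt] \big\|\sup_Q\omega_Q\,(v_2(Q)/v_1(Q))^{1/p}1_Q\big\|_{L^r(v_2)},&1/r=1/q-1/p>0.\end{cases}$$

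(c) If $X=Y$, then $T$ is bounded if and only if $\beta$ is bounded and $|u_0|^2(1-|z|)^{2n-1}d\nu$ is a Carleson measure.

(d) If $d=1$, the terms of $T$ cannot cancel: $\|T\|\approx\sum_j\|V^nu_j\partial^j\|$. For bounded $T$, the same holds for essential norms.

The stronger hypothesis on $X$ in several variables cannot be dropped.

**Theorem 5.** For $d=2$ there is a holomorphic $u$ such that $T=I^2u\mathcal R$ is bounded from $H^\infty$ to $H^2$, but $N\beta\notin L^2$.

Relative to the work cited above, the new features are independent coefficients of any order on Hardy spaces in every dimension, two different weights or lattices, the essential norm in this generality, and the endpoint $H^\infty$ together with its failure for $d=2$.

### Sources of the methods

Testing with random signs goes back to Luecking [L], and it is combined with sparse families in [H, HLS]. Lemma 8 is a standard stopping-time argument (see [LLO, S]). Proposition 10 follows the atomic method of [CMS]. The proof of (9) is related to the factorization of tent spaces [CV]. We also use Rubio de Francia's iteration and the Córdoba–Fefferman selection. The computations in Corollary 4(a) and (b) are versions of the Lozanovskii-type cancellation law for products of lattices and of Verbitsky's criterion for dyadic maximal operators.

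## 2. Real-variable lemmas

**Lemma 6.** Let $Y$ be admissible with exponent $\varepsilon$. There is $C_0$ with the following property. If $\int|F|^\varepsilon v\le C\int|G|^\varepsilon v$ for all weights $v$ with $Mv\le C_0v$, then $\|F\|_Y^\varepsilon\le2C\|G\|_Y^\varepsilon$. In particular, $M_\eta$ is bounded on $Y$ for $\eta<\varepsilon$.

*Proof.* Let $C_0=2\|M\|_{E'\to E'}$. For $h\ge0$ in the unit ball of $E'$, put $v=\sum_{j\ge0}C_0^{-j}M^jh$. Then $h\le v$, $\|v\|_{E'}\le2$ and $Mv\le C_0v$. The first claim follows since $E''=E$. The second follows because $M$ is bounded on $L^{\varepsilon/\eta}(v)$ for $v\in A_1$. ∎

Fix an integer $b\ge1+2d/\eta$, and put
$$z_Q=(1-\ell(Q))\zeta_Q,\qquad \psi_Q(z)=\Big(\frac{\ell(Q)}{1-\langle z,z_Q\rangle}\Big)^b.$$
Then $|\psi_Q|\le1$. On $\mathbb S$ we have $|1-\langle\zeta,z_Q\rangle|\approx\ell(Q)+|1-\langle\zeta,\zeta_Q\rangle|$. Since $b\eta>d$, splitting $\mathbb S$ into annuli gives
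$$|\psi_Q|\lesssim M_\eta1_Q,\qquad \int_{\mathbb S}|\psi_Q|^t|F|\lesssim|Q|\inf_QMF\quad(t\ge\eta).\tag{2}$$

A family $\mathcal S$ of cubes is *sparse* if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$.

**Lemma 7.** (a) If $Y$ is admissible and $\lambda\ge0$ has sparse support, then $\|\sum\lambda_Q|\psi_Q|\|_Y\lesssim\|\lambda^*\|_Y$.

(b) If $c\ge0$ is finitely supported, its support contains a sparse family $\mathcal S$ with $c^*\lesssim M_\eta\big((c1_{\mathcal S})^*\big)$.

*Proof.* (a) For $v\in A_1$, (2) gives
$$\int\Big(\sum\lambda_Q|\psi_Q|\Big)^\varepsilon v\lesssim\sum\lambda_Q^\varepsilon v(E_Q)\le\int(\lambda^*)^\varepsilon v.$$
Apply Lemma 6.

(b) Go through the cubes in decreasing order of $c_Q$. Select $Q$ if the cubes selected earlier cover at most half of it. The selected family is sparse. For every $Q$, we have $(c1_{\mathcal S})^*\ge c_Q$ on at least half of $Q$. ∎

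Write $S_Qc=(\sum_{P\subseteq Q}c_P^21_P)^{1/2}$ and $S=S_{\mathbb S}$.

**Lemma 8.** Let $t>0$ and $k\ge0$. Suppose that $\theta_Q=\langle S_Qc\rangle_{t,Q}$ is finite for $Q\in\mathcal D_{\ge k}$. Then there is a sparse family $\mathcal S\subset\mathcal D_{\ge k}$ and a partition of $\mathcal D_{\ge k}$ into families $\mathcal T(Q)$, $Q\in\mathcal S$, of subcubes of $Q$, such that
$$\sum_{P\in\mathcal T(Q)}c_P^21_P\le4^{1/t}\theta_Q^21_Q.\tag{3}$$
Consequently, for admissible $Y$ and every $c\ge0$,
$$\Big\|\sum_{Q\in\mathcal D_k}S_Qc\Big\|_Y\lesssim\Big\|\sup_{Q\in\mathcal D_{\ge k}}\theta_Q1_Q\Big\|_Y.\tag{4}$$

*Proof.* Start with the cubes of $\mathcal D_k$. The stopping children of $Q$ are the maximal $P\subseteq Q$ such that
$$\sum_{P\subseteq P'\subseteq Q}c_{P'}^2>4^{1/t}\theta_Q^2.$$
On these cubes $(S_Qc)^t>2\theta_Q^t$, so they cover at most half of $Q$. Iterating gives a sparse family $\mathcal S$. Let $\mathcal T(Q)$ consist of the subcubes of $Q$ contained in none of its stopping children. Then (3) holds.

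It follows that $\sum_{Q\in\mathcal D_k}S_Qc\lesssim\sum_{Q\in\mathcal S}\theta_Q1_Q$. Since $1_Q\lesssim|\psi_Q|$, Lemma 7(a) gives (4). If some $\theta_Q$ is infinite, (4) is trivial. ∎

## 3. Area functions

Let $W'_Q$ be the Bergman $1$-neighbourhood of $W_Q$. Put
$$|f|'_Q=\sup_{W'_Q}|f|,\qquad \Delta_Qf=\sup_{z,w\in W'_Q}|f(z)-f(w)|.$$
We use the classical unweighted maximal and area theorems ([AB], [Z, Chapter 4]) in the form
$$\big\|\sup_Q|f|'_Q1_Q\big\|_{L^t}+\|S\Delta f\|_{L^t}\lesssim\|f\|_{H^t},\qquad0<t\le2.\tag{5}$$

Here is how this form follows. For $\zeta\in Q$, any fixed Bergman neighbourhood of $W_Q$ lies in a region $\Gamma(\zeta)$ of large aperture. So the first term is covered by the maximal theorem. With $\widetilde\nabla$ the invariant gradient, the sub-mean inequality and bounded overlap give
$$(S\Delta f)^2(\zeta)\lesssim (Nf)^{2-t}(\zeta)\int_{\Gamma(\zeta)}|f|^{t-2}|\widetilde\nabla f|^2\frac{d\nu}{(1-|z|)^{d+1}}.$$
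Now use Hölder, Fubini, and the Hardy–Stein inequality
$$\int_{\mathbb B}|f|^{t-2}|\widetilde\nabla f|^2(1-|z|)^{-1}d\nu\lesssim\|f\|_{H^t}^t.$$

Let $j\ge1$, and let $\Pi$ be a polynomial of degree $j$ in $\mathcal R$, or $\Pi=\partial^j$ when $d=1$. Cauchy's estimates give $\ell(P)^j|\Pi f|_P\lesssim\Delta_Pf+\ell(P)|f|_P$. Hence
$$\mathcal A^j(\Pi f)\lesssim S\Delta f+\sup_P|f|_P1_P.\tag{6}$$

**Lemma 9.** For $f\in H^\eta$, put $\mu_Q=\inf_QM_\eta f$ and $N_Qf=\sup_{P\subseteq Q}|f|_P1_P$. Then
$$\langle N_Qf\rangle_{\eta,Q}+\langle S_Q\Delta f\rangle_{\eta/2,Q}\lesssim\mu_Q.$$
In particular $|f|_Q\lesssim\mu_Q$.

*Proof.* Let $\phi=f\psi_Q$. By (2), $\|\phi\|_{H^\eta}\lesssim|Q|^{1/\eta}\mu_Q$ and $\|\psi_Q\|_{H^\eta}\lesssim|Q|^{1/\eta}$. For $P\subseteq Q$ we have $|\psi_Q|\approx1$ on $W'_P$. Therefore
$$|f|_P\lesssim|\phi|_P,\qquad \Delta_Pf\lesssim\Delta_P\phi+|\phi|'_P\,\Delta_P\psi_Q.$$
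Apply (5) to $\phi$ and $\psi_Q$, and use Cauchy–Schwarz for the product. ∎

**Proposition 10.** If $Y$ is admissible and $h$ is holomorphic, then $\|I^nh\|_{H[Y]}\approx\|\mathcal Ah\|_Y$.

*Proof.* Put $F=I^nh$. If $F\in H[Y]$, then (6), (4) and Lemma 9 give
$$\|\mathcal Ah\|_Y\lesssim\|M_\eta F\|_Y\lesssim\|F\|_Y.$$

Conversely, suppose $\mathcal Ah\in Y$. If $z\in W_Q$ and $0\le t\le1$, then $tz\in W_P$ for some $P\supseteq Q$, and $1-t\le\ell(P)$. Thus every holomorphic $\phi$ satisfies $|I\phi|_Q\le\sum_{P\supseteq Q}\ell(P)|\phi|_P$. Young's convolution inequality gives
$$\mathcal A^j(I\phi)\lesssim\mathcal A^{j+1}\phi\le\mathcal A^j\phi\qquad(j\ge1).$$
Set $\Phi=F+\mathcal RF/b$ and $c_Q=\ell(Q)|\Phi|_Q$. Since $|\mathcal RF|\le|I^{n-1}h|+|F|$, we obtain $Sc\lesssim\mathcal Ah$.

As $Y\subset L^\eta$, we have $c_Q=O(|Q|^{-1/\eta})$. So $\Phi(w)(1-|w|^2)^{b-d}$ is bounded. Apply the weighted Bergman reproducing formula [Z, Theorem 2.2] to $\Phi$. The operator $1+\mathcal R/b$ is injective and sends $(1-\langle z,w\rangle)^{-b}$ to $(1-\langle z,w\rangle)^{-b-1}$. Therefore
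$$F(z)=C_b\int_{\mathbb B}\frac{\Phi(w)(1-|w|^2)^{b-d}}{(1-\langle z,w\rangle)^b}\,d\nu(w).$$

Apply Lemma 8 to $c$, with $t=\eta$ and $k=0$. Then $F=\sum_{Q\in\mathcal S}F_Q$, where $F_Q$ is the same integral taken over $U_Q=\bigcup_{P\in\mathcal T(Q)}W_P$. We make two estimates on $F_Q$.

*Decay.* Let $B$ be the ball with centre $\zeta_Q$ and radius a large fixed multiple of $\ell(Q)$. For $\zeta\in\mathbb S\setminus B$ and $w\in U_Q$, we have $|1-\langle\zeta,w\rangle|\gtrsim|1-\langle\zeta,z_Q\rangle|$. By (3),
$$\int_{U_Q}|\Phi|(1-|w|^2)^{b-d}d\nu\lesssim\theta_Q\sum_{P\subseteq Q}|P|\ell(P)^{b-d}\lesssim\theta_Q\ell(Q)^b.$$
Hence $|F_Q|\lesssim\theta_Q|\psi_Q|$ on $\mathbb S\setminus B$.

*Size.* Let $2\le t<\infty$ and $\Pi=\prod_{j=d}^{b-1}(1+\mathcal R/j)$. Let $G$ be a holomorphic polynomial and $G_\rho(z)=G(\rho z)$, $\rho<1$. The Cauchy–Szegő formula gives
$$\int_{\mathbb S}F_Q(\rho\zeta)\overline{G(\zeta)}\,d\zeta=C_b\int_{U_Q}\Phi\,\overline{\Pi G_\rho}\,(1-|w|^2)^{b-d}d\nu .$$
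By Cauchy–Schwarz, (3), (6) and (5), its modulus is at most a constant times
$$\sum_{P\in\mathcal T(Q)}|P|\,c_P\,\ell(P)^{b-d}|\Pi G_\rho|_P\lesssim\theta_Q\int_Q\mathcal A^{b-d}(\Pi G_\rho)\lesssim\theta_Q|Q|^{1/t}\|G\|_{H^{t'}}.$$
By duality, $\|F_Q\|_{H^t}\lesssim\theta_Q|Q|^{1/t}$.

Now let $Mv\le C_0v$. Choose $t$, depending only on $C_0$, $\varepsilon$ and $d$, so large that $v$ satisfies the reverse Hölder inequality with exponent $(t/\varepsilon)'$. Use Hölder and the size estimate on $B$, and use the decay estimate and (2) off $B$. This gives $\int|F_Q|^\varepsilon v\lesssim\theta_Q^\varepsilon v(E_Q)$. Thus
$$\sum_{Q\in\mathcal S}\int|F_Q|^\varepsilon v\lesssim\int(\theta^*)^\varepsilon v,\qquad\text{where }\theta^*\lesssim M_\eta(\mathcal Ah)\in Y.$$
Taking $v=1$ shows that $\sum F_Q$ converges in $H^\varepsilon$. Lemma 6 then gives $\|F\|_Y\lesssim\|\mathcal Ah\|_Y$. ∎

## 4. Proof of Theorem 3

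Write $L=u_0+L'$, where $u_0$ acts by multiplication. Define
$$\mathcal F_k=\Big\{f\in H[X]:\ \|f\|_X\le1,\ \sup_{|z|\le1/2}|f|\le\delta^k\Big\},\qquad \tau_k(L)=\sup_{f\in\mathcal F_k}\|\mathcal A(Lf)\|_Y,$$
and let $\tau_\infty=\lim_k\tau_k$. By Montel's theorem and the identity theorem,
$$\sup_{f\in\mathcal F_k}|f|\to0\quad\text{locally uniformly in }\mathbb B\text{ as }k\to\infty.\tag{7}$$

### Step 1. Reduction to $\tau_0$ and $\tau_\infty$

Proposition 10 gives $\|T\|\approx\tau_0(L)$. We claim that $\|T\|_e\approx\tau_\infty(L)$ when $T$ is bounded.

The dilation $f\mapsto f_\rho$ is compact from $H[X]$ into $H^\infty\subset H[X]$. By Lemma 9, $|f_\rho|\lesssim M_\eta f$ on $\mathbb S$. Given $k$, we can therefore choose $\rho$ so that $f-f_\rho\in C\mathcal F_k$ whenever $\|f\|_X\le1$, with $C$ independent of $k$. Hence $\|T\|_e\lesssim\tau_\infty(L)$.

Conversely, let $K$ be compact. Choose $f_k\in\mathcal F_k$ with $\|\mathcal A(Lf_k)\|_Y\ge\tau_\infty(L)/2$, and pass to a subsequence along which $Kf_k$ converges. By (7),
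$$\mathcal A(Lf_k)\le\liminf_l\mathcal A(L(f_k-f_l))\quad\text{pointwise}.$$
The Fatou property and Proposition 10 give
$$\tau_\infty(L)\lesssim\|T-K\|+\liminf_l\|Kf_k-Kf_l\|_Y.$$
Letting $k\to\infty$ proves the claim.

It remains to show that $\tau_k(L)\approx[\omega]_k$ for $k=0$ and $k=\infty$.

### Step 2. Upper bounds

Let $0\ne f\in H[X]$, and let $\mu_Q>0$ be as in Lemma 9. Then $\|\mu^*\|_X\lesssim\|f\|_X$, and $\mu_P\ge\mu_Q$ for $P\subseteq Q$.

Since $\mathcal A_Q(u_0f)\le\mathcal A_Qu_0\cdot N_Qf$, Lemma 9 gives $\langle\mathcal A_Q(u_0f)\rangle_{\eta/2,Q}\lesssim\alpha_Q\mu_Q$. By (4), for every $j\ge0$,
$$\Big\|\sum_{Q\in\mathcal D_j}\mathcal A_Q(u_0f)\Big\|_Y\lesssim[\alpha]_j\|f\|_X.\tag{8}$$

Next let $z\in W_P$, and let $c_\gamma$ be the Taylor coefficients of $f\circ\varphi_z$ at $0$. Then $c_0=f(z)$, and $|c_\gamma|\lesssim\Delta_Pf$ for $1\le|\gamma|\le m$. The function $f-\sum_{|\gamma|\le m}c_\gamma\varphi_z^\gamma$ vanishes to order $m+1$ at $z$. Applying $L$ at $z$ gives
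$$\ell(P)^n|L'f|_P\lesssim\beta_P\Delta_Pf.$$

Put $G=\sup_{P\in\mathcal D_{\ge j}}\beta_P\mu_P1_P$. If $P\subseteq Q\in\mathcal D_{\ge j}$, then $\beta_P1_P\le G/\mu_Q$. So
$$\mathcal A_Q(L'f)\lesssim G\,\mu_Q^{-1}S_Q\Delta f.$$
Hölder's inequality and Lemma 9 give $\langle\mathcal A_Q(L'f)\rangle_{\eta/3,Q}\lesssim\langle G\rangle_{\eta,Q}$. By (4),
$$\Big\|\sum_{Q\in\mathcal D_j}\mathcal A_Q(L'f)\Big\|_Y\lesssim\|M_\eta G\|_Y\lesssim[\beta]_j\|f\|_X.\tag{9}$$

We conclude that
$$\tau_k(u_0)\lesssim[\alpha]_k,\qquad\tau_k(L')\lesssim[\beta]_k\qquad(k=0,\infty).\tag{10}$$
For $k=0$, take $j=0$ in (8) and (9). For $k=\infty$, first fix $j$. By (7), the contribution of the finitely many cubes of generation less than $j$ tends to zero uniformly on $\mathcal F_k$ as $k\to\infty$. Then let $j\to\infty$.

### Step 3. Lower bounds

We prove that, for every finite $k$ and hence also for $k=\infty$,
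$$[\beta]_k\lesssim\tau_k(L),\qquad[\alpha]_k\lesssim\tau_k(u_0).\tag{11}$$
By the Fatou property and Lemma 7(b), it suffices in each case to consider $\lambda$ supported on a finite sparse family $\mathcal S\subset\mathcal D_{\ge k}$, with $\|\lambda^*\|_X\le1$.

**A testing inequality.** Suppose that $f_Q\in H^\infty$, $Q\in\mathcal S$, satisfy
$$|f_Q|\lesssim|\psi_Q|,\qquad\Big\|\sum_Q\lambda_Q|f_Q|\Big\|_X\lesssim1.\tag{12}$$
We claim that for $\Lambda=L$ or $\Lambda=u_0$,
$$\big\|\max_Q\lambda_Q\mathcal A(\Lambda f_Q)\big\|_Y\lesssim\tau_k(\Lambda).\tag{13}$$

For signs $\sigma=(\sigma_Q)$, put $f_\sigma=\sum\sigma_Q\lambda_Qf_Q$. We have $\lambda_Q\lesssim|Q|^{-1/\eta}$ and $\#\mathcal D_j\approx\delta^{-jd}$. So for $|z|\le1/2$,
$$|f_\sigma(z)|\lesssim\sum_{j\ge k}\delta^{j(b-d-d/\eta)}\lesssim\delta^k.$$
Thus $f_\sigma\in C\mathcal F_k$ for every $\sigma$.

If $\sigma'$ differs from $\sigma$ only at $Q$, then $f_\sigma-f_{\sigma'}=\pm2\lambda_Qf_Q$. At each point of $\mathbb S$, at least one of $\mathcal A(\Lambda f_\sigma)$ and $\mathcal A(\Lambda f_{\sigma'})$ is therefore at least $\lambda_Q\mathcal A(\Lambda f_Q)$. Averaging over the signs gives
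$$\big(\max_Q\lambda_Q\mathcal A(\Lambda f_Q)\big)^\varepsilon\le2\,\mathbb E_\sigma\,\mathcal A(\Lambda f_\sigma)^\varepsilon .$$
The triangle inequality in the Banach space $E$ associated with $Y$ yields (13).

**The bound for $\beta$.** For $Q\in\mathcal S$, choose $w_Q\in W_Q$ and $|\gamma_Q|\le m$ such that $\phi_Q=\varphi_{w_Q}^{\gamma_Q}$ satisfies
$$(1-|w_Q|)^n|L\phi_Q(w_Q)|\ge\beta_Q/2.$$

If $X$ is admissible, let $B_Q=1$. Otherwise $d=1$, and we choose $B_Q$ as follows. By sparseness, $\sum(1-|w_Q|)\delta_{w_Q}$ is a Carleson measure with an absolute constant. The points $w_Q$ lie in distinct cells, so they split into a bounded number of hyperbolically separated sets. Apply the interpolation theorems of Carleson and P. Beurling [G, Chapter VII, Theorems 1.1 and 2.1] to each set. We obtain $B_Q\in H^\infty$ with
$$B_Q(w_Q)=1,\qquad\sum_{Q\in\mathcal S}|B_Q|\le C,$$
where $C$ is absolute.

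In both cases set
$$e_Q=\frac{B_Q\psi_Q}{\psi_Q(w_Q)},\qquad f_Q=\phi_Q\big(1-(1-e_Q)^{m+1}\big).$$
Since $|e_Q|\lesssim1$, we have $|f_Q|\lesssim|B_Q\psi_Q|$. For admissible $X$, (12) follows from Lemma 7(a). In the other case it follows from (2), which gives
$$\sum_Q\lambda_Q|B_Q\psi_Q|\lesssim M_\eta\lambda^*\quad\text{on }\mathbb S.$$

Since $e_Q(w_Q)=1$, the difference $f_Q-\phi_Q$ vanishes to order $m+1$ at $w_Q$. Hence $Lf_Q(w_Q)=L\phi_Q(w_Q)$, and $\mathcal A(Lf_Q)\ge\frac12\beta_Q1_Q$. Now (13) gives $\|(\beta\lambda)^*\|_Y\lesssim\tau_k(L)$.

**The bound for $\alpha$.** Put $G=\max_Q\lambda_Q\mathcal A_Qu_0$. Since $(\alpha\lambda)^*\lesssim M_\eta G$, it suffices to prove $\|G\|_Y\lesssim\tau_k(u_0)$.

For admissible $X$, apply (13) with $f_Q=\psi_Q$, noting that $\mathcal A(u_0\psi_Q)\gtrsim\mathcal A_Qu_0$.

For $d=1$ and regular $X$, let $O$ be the outer function with boundary modulus $\max_Q\lambda_Q|\psi_Q|$. By (2), $\|O\|_X\lesssim1$. By the maximum principle, $|O|\ge\lambda_Q|\psi_Q|$ in the disc. So $f=z^{2^k-1}O$ lies in $C\mathcal F_k$, and $|f|\gtrsim\lambda_Q$ on $W_P$ whenever $P\subseteq Q\in\mathcal S$. Hence $\mathcal A(u_0f)\gtrsim G$. This proves (11).

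### Step 4. Conclusion

Let $k=0$ or $k=\infty$. By (10), $\tau_k(L)\lesssim[\omega]_k$. By (11) and (10), we have $[\beta]_k\lesssim\tau_k(L)$ and
$$[\alpha]_k\lesssim\tau_k(u_0)\lesssim\tau_k(L)+\tau_k(L')\lesssim\tau_k(L)+[\beta]_k\lesssim\tau_k(L).$$
Together with Step 1, this proves Theorem 3. ∎

## 5. The explicit criteria

For $z\in W_Q$, the sets $Q$ and $\{\zeta:z\in\Gamma(\zeta)\}$ both occupy a fixed proportion of a common ball. So for any function $\phi$, each of $N\phi$ and $\sup_Q|\phi|_Q1_Q$ is dominated by $M_\eta$ of the other. For admissible $Z$ and any aperture, this gives
$$\|N\phi\|_Z\approx\big\|\sup_Q|\phi|_Q1_Q\big\|_Z.\tag{14}$$

### Proof of Corollary 4

(a) The hypothesis means that $\|F\|_Y\approx\inf\{\|F_1\|_X\|F_2\|_Z:|F|\le F_1F_2\}$. We show that every sequence $c\ge0$ satisfies
$$[c]_0\approx\|c^*\|_Z.\tag{15}$$
The bound $\lesssim$ follows from $(c\lambda)^*\le c^*\lambda^*$.

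For the converse, assume $0<[c]_0<\infty$. Given $\lambda$ with $\|\lambda^*\|_X\le1$, factor $(c\lambda)^*\le F_1F_2$ almost optimally. By Cauchy–Schwarz,
$$c_Q\lambda_Q\le\langle F_1\rangle_{\eta,Q}\langle F_2\rangle_{\eta,Q}.$$
Since $M_\eta$ is bounded on $X$ and $Z$, rescaling gives $c\lambda\le\tilde\lambda\theta$ with $\|\tilde\lambda^*\|_X\le1$ and $\|\theta^*\|_Z\le C[c]_0$.

Start with the constant sequence $\lambda_0=1/\|1\|_X$ and iterate, so that $c\lambda_{i-1}\le\lambda_i\theta_i$. Then
$$c^J\lambda_0\le\lambda_J\theta_1\cdots\theta_J,\qquad(\lambda_J)_Q\le1/\|1_Q\|_X.$$
On any finite set of cubes, for large $J$, it follows that
$$c\le2(\theta_1\cdots\theta_J)^{1/J}\le2\Big(\frac1J\sum_{i=1}^J\theta_i^\varepsilon\Big)^{1/\varepsilon},$$
where $\varepsilon$ is the exponent of $Z$. The triangle inequality and the Fatou property give $\|c^*\|_Z\le2C[c]_0$. This proves (15).

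Finally, by (4), the bound $\alpha^*\lesssim M_\eta(\mathcal Au_0)$ and Proposition 10,
$$\|\alpha^*\|_Z\approx\|\mathcal Au_0\|_Z\approx\|T1\|_{H[Z]}.$$
Together with (14) and (15), this proves (a).

(b) If $v\in A_\infty$ and $c$ has sparse support, then $v(E_Q)\approx v(Q)$, and hence
$$\|c^*\|_{L^t(v)}^t\approx\sum c_Q^t\,v(Q)\qquad(0<t<\infty).\tag{16}$$
By Lemma 7(b), $[\omega]_0$ is thus comparable to the supremum, over finite sparse $\mathcal S$, of the norms of the diagonal maps $\ell^p(\mathcal S)\to\ell^q(\mathcal S)$ with entries $\omega_Qv_2(Q)^{1/q}v_1(Q)^{-1/p}$.

For $p\le q$, such a norm is the largest entry. For $q<p$, its $r$-th power is
$$\sum_{Q\in\mathcal S}\Big(\omega_Q\big(v_2(Q)/v_1(Q)\big)^{1/p}\Big)^rv_2(Q).$$
Apply (16) and Lemma 7(b) once more, decreasing the exponent $\eta$ in that lemma if necessary.

(c) For $X=Y$ we have $[\omega]_0=\sup_Q\omega_Q$. Choose $\eta$ suitable for both $X$ and $L^2$, and apply Theorem 3 to $L$ on $H[X]$ and to $u_0$ on $H^2$. It shows that $T$ is bounded if and only if $\beta$ is bounded and $f\mapsto I^n(u_0f)$ is bounded on $H^2$. The latter is the stated Carleson condition, because homogeneous expansion gives
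$$\|I^nh\|_{H^2}^2\approx\int_{\mathbb B}|h|^2(1-|z|)^{2n-1}d\nu.\tag{17}$$

(d) For $d=1$ and $0\le j\le m$, Cauchy's estimates give
$$L(\varphi_z^j)(z)=\frac{(-1)^jj!\,u_j(z)}{(1-|z|^2)^j}+O\Big(\sum_{i>j}\frac{|u_i(z)|}{(1-|z|)^i}\Big).$$
Downward induction on $j$ proves (1). Hence the sequence $\omega$ of $L$ is comparable to the sum of the sequences $\omega$ of the terms $u_j\partial^j$. Apply Theorem 3. ∎

*Remark.* Part (d) needs some hypothesis on the source weight. Let $O$ be outer. The operator $f\mapsto V((Of)')$ is always bounded from $H^p(|O|^p)=O^{-1}H^p$ to $H^p$. By [AC], its term $V(O'f)$ is bounded only if $\log O\in BMOA$.

### Proof of Theorem 1

The norm estimate is Corollary 4(a), since $L^q=L^p\cdot L^r$. Suppose $T$ is bounded. By (15),
$$[\omega]_k\approx\Big\|\sup_{Q\in\mathcal D_{\ge k}}\omega_Q1_Q\Big\|_{L^r}.$$
The contribution of $\alpha$ is dominated by $M_\eta(\sum_{Q\in\mathcal D_k}\mathcal A_Qu_0)$. It tends to zero in $L^r$ by dominated convergence, since $\mathcal Au_0\in L^r$. By (14), the contribution of $\beta$ has norm comparable to $\|N(\beta1_{\{|z|\ge1-\delta^k\}})\|_{L^r}$. This tends to $\|N_\infty\beta\|_{L^r}$. ∎

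### Proof of Corollary 2

Here $T_{g,a}1$ differs from $a_0g$ by a polynomial. Put $G_i=(1-|z|)^i|g^{(i)}|$. By (1), $\beta\approx\sum_j|a_j|G_{n-j}$.

Let $i\ge1$. By Cauchy's estimate, $G_{i+1}(z)$ is at most a constant times the supremum of $G_i$ over the hyperbolic disc of radius $1$ about $z$. Conversely, for each $\rho<1$ and $|z|\ge\rho$, radial integration gives
$$G_i(z)\le C_{g,\rho}(1-|z|)+\sup\{G_{i+1}(w):w\in[0,z],\ |w|\ge\rho\}.$$
The region $\Gamma(\zeta)$ is convex and contains $0$. By (14), the condition $NG_i\in L^r$ is therefore independent of $i\ge1$. When it holds, applying the same estimates near the boundary and using dominated convergence gives $\|N_\infty G_i\|_{L^r}\approx\|N_\infty G_1\|_{L^r}$.

Finally, $H^r\subset BT^r$ by Cauchy's estimate and the maximal theorem. All assertions now follow from Theorem 1. ∎

## 6. Proof of Theorem 5

Let $d=2$ and $T_u=I^2u\mathcal R$. Since $(\mathcal R\varphi_z)(z)=-z/(1-|z|^2)$, the function $\beta$ of $T_u$ satisfies
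$$\beta_u(z)\approx(1-|z|)\,|z|\,|u(z)|.$$
For $K\ge2$ put
$$u_K(z)=\sum_{j=0}^K2^{5j/4}(2z_1z_2)^{2^j}.$$
We shall prove
$$\|N\beta_{u_K}\|_{L^2}^2\gtrsim K,\qquad\|T_{u_K}\|_{H^\infty\to H^2}^2=o(K).\tag{18}$$

This suffices. The functions $u$ with $\|T_u\|_{H^\infty\to H^2}<\infty$ form a Banach space, in which convergence implies locally uniform convergence (test on $f=z_1$). On this space $u\mapsto\|N\beta_u\|_{L^2}$ is a lower semicontinuous seminorm with values in $[0,\infty]$. If it were finite everywhere, it would be bounded by Baire's theorem, contradicting (18).

Write $z=(1-s)\zeta$, where
$$\zeta=\Big(\sqrt{\tfrac{1+x}2}\,e^{i\vartheta_1},\sqrt{\tfrac{1-x}2}\,e^{i\vartheta_2}\Big),\qquad-1<x<1.$$
The measure on $\mathbb S$ is $\frac12dx\,d\vartheta$, with $d\vartheta$ normalized on the torus. Also $|2z_1z_2|=(1-s)^2\sqrt{1-x^2}$.

**The lower bound.** Take $s=x^2\in[2^{-K},1/2]$. Apply Parseval's identity and keep one term with $2^js\approx1$. This gives $\int|u_K|^2d\vartheta\gtrsim s^{-5/2}$. Hence
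$$\int(N\beta_{u_K})^2d\vartheta\gtrsim s^{-1/2}=1/|x|.$$
Integrating in $x$ proves the first part of (18).

**The upper bound.** Let $f=\sum f_\gamma z^\gamma$ with $\|f\|_\infty\le1$, and put
$$\Psi(s,x)=s^2\int|\mathcal Rf((1-s)\zeta)|^2d\vartheta.$$
The Schwarz–Pick lemma on slices gives $|\mathcal Rf(z)|\le(1-|z|^2)^{-1}$, so $\Psi\le1$. Parseval's identity on the tori with $x=0$ gives
$$\int_0^1\Psi(s,0)\frac{ds}s\lesssim\sum_\gamma|f_\gamma|^22^{-|\gamma|}\le1.\tag{19}$$

Fix $s$ and write $x=y\sqrt s$. The function
$$P(t)=s^2\sum_\gamma|\gamma|^2|f_\gamma|^2\Big(\frac{(1-s)^2}2\Big)^{|\gamma|}(1+x)^{t\gamma_1}(1-x)^{t\gamma_2}$$
is log-convex, with $P(0)=\Psi(s,0)$ and $P(1)=\Psi(s,x)$. Take $t=1+1/(1+y^2)\in(1,2]$. By convexity in $t$,
$$\tfrac12\big((1+x)^t+(1-x)^t\big)\le1+(t-1)x^2\le1+s.$$
So $P(t)$ is the mean of $s^2|\mathcal Rf|^2$ over a torus on which $|z|^2\le(1-s)^2(1+s)\le1-s$. Thus $P(t)\le1$, and log-convexity gives
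$$\Psi(s,y\sqrt s)\le\Psi(s,0)^{1/(2+y^2)}.\tag{20}$$

Summing the lacunary series gives $|u_K(z)|\lesssim(s+x^2+2^{-K})^{-5/4}$. By (17),
$$\|T_{u_K}f\|_{H^2}^2\lesssim\int_0^1\!\!\int_{-1}^1\frac{s\,\Psi(s,x)}{(s+x^2+2^{-K})^{5/2}}\,dx\,ds.$$
The region $s<2^{-K}$ contributes $O(1)$, since $\Psi\le1$. In the remaining region, substitute $x=y\sqrt s$. By (20), Hölder's inequality and (19), its contribution is at most
$$\int_{\mathbb R}\frac1{(1+y^2)^{5/2}}\int_{2^{-K}}^1\Psi(s,0)^{1/(2+y^2)}\frac{ds}s\,dy\lesssim K\int_{\mathbb R}\frac{K^{-1/(2+y^2)}}{(1+y^2)^{5/2}}\,dy.$$
The last expression does not depend on $f$, and it is $o(K)$ by dominated convergence. This proves (18). ∎
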